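# Queries that mix sets and bags: smallest counterexamples and complexity of equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large a database must be to separate two inequivalent queries that mix set and bag semantics. Our language contains the conjunctive queries of Cohen's combined semantics, and adds comparisons, unions and negated subqueries. We show that two inequivalent queries of length $\ell$ with $r$ counted variables differ on a database with $O(\ell r\log \ell)$ facts, and that this bound is optimal up to a constant factor. The bound also holds under keys and other denial constraints, and a variant holds under acyclic foreign keys. It follows that equivalence is decidable, which answers a question left open by Chirkova. Without foreign keys the problem is $\mathrm{C_{=}P^{NP}}$-complete.

**Keywords:** Query equivalence, combined semantics, bag semantics, small counterexamples, counting complexity.

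## 1 Introduction

An SQL query treats duplicates in two ways. Joins and projections count the ways in which an answer arises, while `DISTINCT` and `EXISTS` only ask whether there is one. For conjunctive queries of either pure kind, equivalence has a classical characterization [2,3]. We are concerned here with the mixed case, which Cohen formalized as *combined semantics* [6]. In that framework the variables of a query are divided into those that are counted and those that are existentially quantified, and *copy variables* give access to the multiplicities of stored facts.

Cohen gave a sufficient condition for equivalence, and showed it to be necessary for several classes of queries. Chirkova [5] decided equivalence for the larger class of *explicit-wave* conjunctive queries, and left the general conjunctive case open. Other known cases include queries in which all variables are counted [8], and existential positive formulas without comparisons or copy variables [4]. Work on count-distinct queries [1,13] shows that comparisons create equivalences that are not induced by mappings between the queries.

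A quantitative form of the problem comes from verification. Bounded checkers such as VeriEQL [10] search for a separating database of limited size. An unsuccessful search proves equivalence only if we know how large a smallest counterexample can be. Recently Cohen [7] proved the bound $2^w|Q|$ for relational combined-semantics queries, where $|Q|$ is the number of atoms and $w$ is the number of multiset columns that the queries read. She also treated integrity constraints and several classes of comparisons with constants. Her bound is linear for fixed $w$, but exponential in general.

In this paper we prove a polynomial bound and show that it is tight. It covers arbitrary comparisons, copy variables, unions, and Boolean combinations of existential subqueries. As far as we know, no polynomial bound was available even for conjunctive queries. We also determine the complexity of equivalence, and show that three natural relaxations of our hypotheses each destroy the bound.

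The idea of the upper bound is as follows. The difference of two queries is a sum with one term for each assignment to the counted variables. On a minimal counterexample, every finite difference of this sum with respect to deletions is nonzero. A single term, however, is kept constant by a few facts, and we show that it therefore has few nonzero differences of each order. Comparing the two counts bounds the size of the counterexample.

Section 2 defines databases, queries and constraints. Section 3 proves the combinatorial lemma on sums. Section 4 contains the upper and lower bounds, and Section 5 treats the complexity of equivalence and the limits of the result.

## 2 Syntax and semantics

### 2.1 Databases and queries

Values are taken from $\mathbb Z$ or from $\mathbb Q$, with the usual order. A **fact** is an expression $R(\mathbf a)$, where $R$ is a relation name and $\mathbf a$ is a tuple of values. A **database** $D$ is a finite set of facts, each fact $t$ having a **multiplicity** $D(t)\geq 1$. We write $\mu(D)$ for the largest multiplicity, with $\mu(D)=1$ if $D$ is empty. A **subdatabase** is obtained by deleting facts and lowering multiplicities.

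There are two sorts of variables, **value variables** and **copy variables**. A term is a value variable or a constant. Positive formulas $\psi$ and conditions $\varphi$ are given by

$$\psi ::= R(\mathbf u)\mid R(\mathbf u;i)\mid u\circ u' \mid \psi\wedge\psi\mid\psi\vee\psi\mid\exists z\,\psi,$$

$$\varphi ::= \psi\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi .$$

Here $u,u'$ are terms, $\mathbf u$ is a tuple of terms, $i$ is a copy variable, $z$ is a value variable, and $\circ$ is one of $=,\neq,<,\leq$.

**Definition 2.1.** A **query** is an expression

$$Q(\mathbf x)=\#\mathbf y_1.\varphi_1+\dots+\#\mathbf y_m.\varphi_m,$$

where $\mathbf x$ is a tuple of value variables, each $\mathbf y_j$ is a tuple of further variables of either sort, and $\varphi_j$ is a condition with free variables among $\mathbf x\mathbf y_j$. The variables in $\mathbf y_j$ are called **counted**. The **length** of $Q$ is its number of symbols, where a variable, constant or relation name is one symbol.

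When two queries are compared, let $C$ be the set of constants occurring in them. On a database $D$, value variables range over $C$ and the values occurring in $D$, and copy variables range over $\{1,\dots,\mu(D)\}$. For safe queries, in the usual sense, these ranges make no difference. The atom $R(\mathbf a)$ is true if it is a fact of $D$. The atom $R(\mathbf a;i)$ is true if, in addition, $i\leq D(R(\mathbf a))$.

The **multiplicity of the answer** $\mathbf a$ is

$$Q(D,\mathbf a)=\sum_{j=1}^m\big|\{\mathbf b\mid D\models\varphi_j(\mathbf a,\mathbf b)\}\big|,$$

and we put $Q(D,\mathbf a)=0$ if some entry of $\mathbf a$ is out of range.

A conjunctive query of [5,6] has the form $\#\mathbf y.\exists\mathbf z\,L$, with $L$ a conjunction of atoms. Its multiset variables are $\mathbf y$ and its set variables are $\mathbf z$. Our $+$ expresses `UNION ALL`, and $\neg$ expresses `NOT EXISTS` and `EXCEPT` applied to positive subqueries.

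**Example 2.2.** The query

$$Q(x)=\#yi.\big(R(x,y;i)\wedge\neg\exists z\,(S(z)\wedge y<z)\big)$$

returns the first column of each row of $R$, duplicates included, whose second column is not exceeded by any element of $S$.

**Example 2.3.** The following pair is of a kind familiar from count-distinct queries [13]:

$$\#y.\exists z\,(A(y)\wedge A(z)\wedge z<y),\qquad \#y.\exists z\,(A(y)\wedge A(z)\wedge y<z).$$

If $A$ has $n\geq1$ elements, both queries return $n-1$. They are equivalent, although they count different elements. Thus equivalence cannot be tested one assignment at a time.

### 2.2 Constraints and equivalence

We allow three kinds of constraints.

- A **denial constraint** forbids a conjunction of atoms $R(\mathbf u)$ and comparisons. Functional dependencies are a special case.
- A **set declaration** requires all facts of a given relation to have multiplicity 1. Together with functional dependencies, these express keys.
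- An **inclusion dependency** requires, for each $R$-fact, an $S$-fact that agrees with it on specified columns. Foreign keys are a special case.

Form the multigraph with one edge from $R$ to $S$ for each inclusion dependency. Unless stated otherwise, we assume that it is acyclic. Let $\delta$ be the largest number of directed paths that start at one relation, the empty path included. Without inclusion dependencies, $\delta=1$.

**Definition 2.4.** Fix a finite set of constraints, and call a database **legal** if it satisfies them. A **counterexample** for $Q,Q'$ is a legal database $D$ such that $Q(D,\mathbf a)\neq Q'(D,\mathbf a)$ for some $\mathbf a$. The queries are **equivalent** if they have no counterexample.

## 3 Sums of functions with small certificates

Throughout this section $E$ is a finite set and $K\geq1$ is an integer. All logarithms are in base 2.

**Definition 3.1.** A function $g:2^E\to\mathbb Z$ is **$K$-certified** if every $X\subseteq E$ has a subset $W$ with $|W|\leq K$ such that $g(Y)=g(X)$ whenever $W\subseteq Y\subseteq X$. We call $W$ a **certificate** for $g$ at $X$.

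The main result of the section says that a short sum of such functions cannot detect the presence of many elements at once.

**Theorem 3.2.** *Let $f=g_1+\dots+g_M$, where each $g_j:2^E\to\mathbb Z$ is $K$-certified. Suppose that $f(E)\neq0$ and that $f(X)=0$ for all $X\subsetneq E$. Then*

$$|E|<4K(1+\log M).$$

For the proof we use finite differences. For $S\subseteq X\subseteq E$, define

$$\Delta_Sg(X)=\sum_{T\subseteq S}(-1)^{|T|}\,g(X\setminus T).$$

The next lemma is proved by a branching argument, similar to the usual search tree for small hitting sets and to Razborov's counting proof of the switching lemma [14].

**Lemma 3.3.** *Let $g$ be $K$-certified. For all $X\subseteq E$ and $s\geq0$, there are at most $(2K)^s$ sets $S\subseteq X$ of size $s$ with $\Delta_Sg(X)\neq0$.*

*Proof.* We use induction on $s$, for all $X$ simultaneously. The case $s=0$ is trivial. Let $s\geq1$, and fix a certificate $W$ for $g$ at $X$.

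If $S\cap W=\emptyset$, then $g(X\setminus T)=g(X)$ for all $T\subseteq S$. Since $S$ is nonempty, this gives $\Delta_Sg(X)=0$. Hence a set $S$ with $\Delta_Sg(X)\neq0$ contains some $z\in W$.

Put $S'=S\setminus\{z\}$. Splitting the sum according to whether $z\in T$, we obtain

$$\Delta_Sg(X)=\Delta_{S'}g(X)-\Delta_{S'}g(X\setminus\{z\}).$$

One of the two terms on the right is nonzero. There are at most $K$ choices for $z$ and two choices for the term. By the induction hypothesis, each leaves at most $(2K)^{s-1}$ choices for $S'$. ∎

**Proof of Theorem 3.2.** Let $n=|E|$. For every $S\subseteq E$, only $T=\emptyset$ contributes to $\Delta_Sf(E)$, so $\Delta_Sf(E)=f(E)\neq0$. By linearity, $\Delta_Sg_j(E)\neq0$ for some $j$. Lemma 3.3 therefore gives

$$\binom ns\leq M(2K)^s\qquad(0\leq s\leq n).$$

Take $s=\lfloor n/(4K)\rfloor$. If $s\geq1$, then $\binom ns\geq(n/s)^s\geq(4K)^s$, and so $2^s\leq M$. This last inequality also holds if $s=0$. Hence $n<4K(s+1)\leq4K(1+\log M)$. ∎

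## 4 The size of counterexamples

### 4.1 The upper bound

Fix two queries $Q,Q'$ with the same tuple $\mathbf x$, and a set of constraints. Let $\ell\geq2$ bound the sum of the two lengths and the arities of all relations. Let $r$, with $1\leq r\leq\ell$, bound the number of counted variables in each summand. Put

$$N=128\,\ell\, r\log(2\ell\delta).$$

**Theorem 4.1 (Small counterexamples).** *Every counterexample for $Q,Q'$ has a subdatabase that is a counterexample, has at most $\delta N$ facts, and has all multiplicities at most $N+1$.*

To apply Theorem 3.2, we index a family of legal subdatabases by the subsets of a finite set. Fix a counterexample $D$ and a tuple $\mathbf a$ with $Q(D,\mathbf a)\neq Q'(D,\mathbf a)$.

For each fact $t$ of $D$ and each inclusion dependency that applies to it, choose one fact of $D$ that meets the requirement. Let $t^*$ consist of $t$ and all facts reachable from $t$ through these choices. A path of inclusion dependencies determines at most one such fact, so $|t^*|\leq\delta$.

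We call the numbers $1,\dots,\mu(D)$ **levels**. Let $E_0$ be the disjoint union of the set of facts of $D$ and the set of levels greater than 1. For $X\subseteq E_0$, let $L_X$ consist of 1 and the levels in $X$. Define the database $D_X$ as follows:

- its facts are the members of the sets $t^*$, for facts $t\in X$;
- a fact $u$ of $D_X$ has multiplicity $|\{j\in L_X\mid j\leq D(u)\}|$.

Then $D_{E_0}=D$, and each $D_X$ is a subdatabase of $D$. Denial constraints and set declarations pass to subdatabases, and $D_X$ is closed under our choices. Hence every $D_X$ is legal.

We now describe the evaluation of queries on $D_X$ in terms of the values and levels of $D$.

- A value is **present in $X$** if it belongs to $C$ or occurs in a fact of $D_X$.
- A level $j$ is **present in $X$** if $j=1$, or if $j\in X$ and $j\leq D(u)$ for some fact $u$ of $D_X$.

Let $\alpha$ assign values to value variables and levels to copy variables. Define $X\Vdash\varphi[\alpha]$ by the usual clauses, with the following readings:

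- $R(\mathbf b)$ holds if it is a fact of $D_X$;
- $R(\mathbf b;j)$ holds if $R(\mathbf b)$ is a fact of $D_X$ and $j\leq D(R(\mathbf b))$;
- quantifiers range over the values present in $X$.

Finally, call $\alpha$ present in $X$ if all its values and levels are.

**Lemma 4.2.** *For every $X\subseteq E_0$, the contribution of a summand $\#\mathbf y.\varphi$ to the multiplicity of $\mathbf a$ on $D_X$ is the number of assignments $\alpha$ to $\mathbf x\mathbf y$ such that $\alpha(\mathbf x)=\mathbf a$, $\alpha$ is present in $X$, and $X\Vdash\varphi[\alpha]$.*

*Proof.* The values present in $X$ are exactly the range of the value variables on $D_X$. For $j\in L_X$, let $\rho(j)$ be the position of $j$ in the increasing enumeration of $L_X$. The present levels form an initial segment of $L_X$ of size $\mu(D_X)$. Thus $\rho$ maps them bijectively onto the range of the copy variables.

For a fact $u$ of $D_X$ and $j\in L_X$, we have $\rho(j)\leq D_X(u)$ if and only if $j\leq D(u)$. So replacing each level $j$ by $\rho(j)$ preserves the truth value of every atom, and hence of $\varphi$. ∎

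**Lemma 4.3.** *Fix a summand $\#\mathbf y.\varphi$ of $Q$ or $Q'$, and an assignment $\alpha$ to $\mathbf x\mathbf y$. Let $g_\alpha(X)=1$ if $\alpha$ is present in $X$ and $X\Vdash\varphi[\alpha]$, and let $g_\alpha(X)=0$ otherwise. Then $g_\alpha$ is $2\ell$-certified.*

*Proof.* Say that a property of subsets of $E_0$ has **width at most $k$** if it is preserved under supersets, and every set with the property has a subset of size at most $k$ with the property.

Each fact of $D_X$ lies in $t^*$ for a single fact $t\in X$, suitably chosen. Hence the presence of a given value has width at most 1, and the presence of a given level has width at most 2.

For positive $\psi$, the property $X\Vdash\psi[\alpha]$ has width at most the number of relational atoms and quantifiers in $\psi$. This follows by induction on $\psi$, for all assignments:

- A relational atom has width at most 1, and a comparison does not depend on $X$.
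- For a conjunction, take the union of the two small subsets.
- For a disjunction, take the small subset for a true disjunct.
- For $\exists z\,\psi'$, choose a witness, take the small subset for $\psi'$, and add at most one fact to keep the witness present.

Now $g_\alpha(X)$ is determined by the presence of the entries of $\alpha$ and by the truth values of the positive formulas from which $\varphi$ is built. The widths of these properties add up to at most $2\ell$. Given $X$, choose a small subset for each of these properties that holds at $X$, and let $W$ be the union of the chosen subsets.

Suppose $W\subseteq Y\subseteq X$. The properties true at $X$ are true at $Y$, because $W\subseteq Y$. Those false at $X$ are false at $Y$, because $Y\subseteq X$. Thus $g_\alpha(Y)=g_\alpha(X)$. ∎

**Proof of Theorem 4.1.** Define

$$f(X)=Q(D_X,\mathbf a)-Q'(D_X,\mathbf a).$$

Since $f(E_0)\neq0$, we can choose an inclusion-minimal $E\subseteq E_0$ with $f(E)\neq0$. Let $n=|E|$. The database $D_E$ is a counterexample with at most $\delta n$ facts and with multiplicities at most $n+1$. It remains to show that $n\leq N$, and we may assume $n\geq1$.

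By Lemmas 4.2 and 4.3, $f$ is a sum of $2\ell$-certified functions $\pm g_\alpha$. If $\alpha$ is not present in $E$, then $g_\alpha$ vanishes on all subsets of $E$, and we discard it. At most $\ell+\ell\delta n\leq2\ell\delta n$ values are present in $E$, and at most $n+1\leq2\ell\delta n$ levels. The two queries have at most $\ell$ summands in total. So the number of remaining functions is

$$M\leq\ell\,(2\ell\delta n)^r.$$

Their restrictions to $2^E$ are still $2\ell$-certified. Theorem 3.2 yields

$$n<8\ell\big(\log(2\ell)+r\log(2\ell\delta n)\big)\leq16\,\ell r\log(2\ell\delta n).$$

Write $n=16\ell r\,x$ and $\lambda=\log(2\ell\delta)\geq2$. Since $r\leq\ell$, we have $\log(16\ell r)\leq2\lambda+2\leq3\lambda$. The last display therefore gives $x<4\lambda+\log x$. If $x\geq4$, then $\log x\leq x/2$, and so $x<8\lambda$. If $x<4$, the same conclusion is immediate. Hence $n<128\,\ell r\lambda=N$. ∎

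**Remark 4.4.** The proof never changes a value. The theorem therefore remains true if comparisons are replaced by arbitrary built-in predicates, such as arithmetic or string conditions.

**Remark 4.5.** An SQL table with duplicates can also be represented as a set relation with a key column of row identifiers. In that representation no copy variables are needed, and $\delta N$ bounds the total number of rows.

### 4.2 A matching lower bound

Without inclusion dependencies, Theorem 4.1 gives $O(\ell r\log\ell)$ facts. The next theorem shows that each of the three factors is needed.

**Theorem 4.6.** *Let $h\geq1$, $k=h2^h$ and $1\leq q\leq k$. There are two inequivalent queries of length $O(k)$, each with $2q+1$ counted variables, all of whose counterexamples have at least $qhk$ facts. They use one ternary relation, and no constraints, copy variables or order comparisons.*

*Proof.* Let $V=\{0,\dots,2^h-1\}$, and let $v\mapsto S_v$ be a bijection from $V$ onto the subsets of $\{1,\dots,h\}$. The counted variables are $y_1,\dots,y_q$ and $p_0,\dots,p_q$.

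Consider the triples $(a,v,c)$ with $a,c\in\{0,1\}$, $v\in V$ and $c\equiv a+|S_v|\pmod 2$. There are $2^{h+1}$ of them. Hence there is a quantifier-free positive formula $\mathrm{Bad}(a,v,c)$ of length $O(2^h)$, built from atoms with $\neq$, which says that $(a,v,c)$ is none of these triples. Define

$$\mathrm{Good}:=\ p_0=0\ \wedge\ \neg\exists a\exists v\exists c\,\Big(\mathrm{Bad}(a,v,c)\wedge\bigvee_{j=1}^q(a=p_{j-1}\wedge v=y_j\wedge c=p_j)\Big).$$

This condition holds exactly when all $y_j$ lie in $V$ and each $p_j$ is the parity of $|S_{y_1}|+\dots+|S_{y_j}|$. Next, define

$$\mathrm{Hit}:=\ \exists u\exists v\exists z\,\Big(\bigvee_{j=1}^q(u=j\wedge v=y_j)\ \wedge\bigvee_{w\in V,\ b\in S_w}(v=w\wedge z=b)\ \wedge\ \bigwedge_{c=1}^kP(u,z,c)\Big).$$

For $e\in\{0,1\}$, let

$$Q_e=\#y_1\dots y_q\,p_0\dots p_q.\ (\mathrm{Good}\wedge p_q=e\wedge\neg\mathrm{Hit}).$$

Both queries have length $O(k)$.

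Fix a database $D$. Let $A_{jb}=1$ if $D$ contains all the facts $P(j,b,1),\dots,P(j,b,k)$, and let $A_{jb}=0$ otherwise. For $y_1,\dots,y_q\in V$, the truth value of $\neg\mathrm{Hit}$ is $\prod_j\prod_{b\in S_{y_j}}(1-A_{jb})$. Each such tuple extends to exactly one assignment satisfying $\mathrm{Good}$. Therefore

$$Q_0(D)-Q_1(D)=\prod_{j=1}^q\ \sum_{S\subseteq\{1,\dots,h\}}(-1)^{|S|}\prod_{b\in S}(1-A_{jb})=\prod_{j=1}^q\prod_{b=1}^hA_{jb}.$$

So $D$ is a counterexample if and only if it contains all $qhk$ facts $P(j,b,c)$. ∎

In this construction $\ell=\Theta(k)$, $\log\ell=\Theta(h)$ and $r=\Theta(q)$. Taking $q=k$ gives the worst case in terms of length alone.

**Corollary 4.7.** *Without inclusion dependencies, the number of facts in a smallest counterexample for two inequivalent queries of length $\ell$ is $\Theta(\ell^2\log\ell)$ in the worst case.*

## 5 Deciding equivalence

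### 5.1 Complexity

Let $\mathrm{GapP^{NP}}$ be the class of differences of two functions in $\#\mathrm{P^{NP}}$. The class $\mathrm{C_{=}P^{NP}}$ consists of the zero sets of these functions, and is contained in PSPACE. We use two known facts.

- $\mathrm{GapP}$ is closed under differences, products, and sums over all strings of a given polynomial length [9]. The proofs relativize.
- For every $F\in\#\mathrm{P^{NP}}$ there are a polynomial $p$ and a set $A\in\mathrm{coNP}$ such that $F(w)=|\{y\in\{0,1\}^{p(|w|)}\mid(w,y)\in A\}|$. This is due to Toda; see [11].

**Theorem 5.1.** *Equivalence of queries under denial constraints, set declarations and acyclic inclusion dependencies is decidable, over $\mathbb Z$ and over $\mathbb Q$. Without inclusion dependencies it is $\mathrm{C_{=}P^{NP}}$-complete under polynomial-time many-one reductions.*

*Proof.* By Theorem 4.1, it suffices to inspect databases with at most $\delta N$ facts and multiplicities at most $N+1$. Such a database contains at most $B=\lceil\ell\delta N\rceil$ values.

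Let $c_1<\dots<c_m$ list 0 and the constants of the queries and constraints. Form a set $U$ from these constants, $B$ values below $c_1$, $B$ values above $c_m$, and $B$ values in each interval $(c_j,c_{j+1})$. If an interval has fewer than $B$ values, take all of them. The values of a small database can be moved into $U$ by an order-preserving injection that fixes every $c_j$. This preserves legality and the multiplicities of corresponding answers. Only finitely many databases remain, which proves decidability.

Suppose now that there are no inclusion dependencies. Then $N$ is polynomially bounded, and $U$ can be computed in polynomial time. The remaining pairs $(D,\mathbf a)$ can be encoded by strings of polynomial length.

Evaluating a positive formula is in NP, and so is detecting the violation of a denial constraint. Hence legality is decidable in $\mathrm{P^{NP}}$, and $Q(D,\mathbf a)$ is a $\#\mathrm{P^{NP}}$ function of $(Q,D,\mathbf a)$. By the closure properties above,

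$$\sum_{(D,\mathbf a)}\big(Q(D,\mathbf a)-Q'(D,\mathbf a)\big)^2$$

is a $\mathrm{GapP^{NP}}$ function of the input, where the sum is over the encodings with $D$ legal. It vanishes exactly when the queries are equivalent.

For hardness, let $F\in\#\mathrm{P^{NP}}$. By Toda's result and the Cook–Levin theorem, we can compute from $w$ a propositional formula $\theta(\mathbf y,\mathbf z)$ in conjunctive normal form such that $F(w)$ is the number of $\mathbf y$ for which no $\mathbf z$ satisfies $\theta$. Obtain $\theta'$ by replacing literals $v$ and $\neg v$ with $v=1$ and $v=0$. The query

$$\#\mathbf y.\Big(\bigwedge_j(y_j=0\vee y_j=1)\ \wedge\ \neg\exists\mathbf z\,\big(\bigwedge_j(z_j=0\vee z_j=1)\wedge\theta'\big)\Big)$$

returns $F(w)$ on every database. Thus, for $F,G\in\#\mathrm{P^{NP}}$, the equation $F(w)=G(w)$ reduces to the equivalence of two such queries. ∎

As a special case we obtain the answer to the question in [5].

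**Corollary 5.2.** *Combined-semantics equivalence of arbitrary conjunctive queries with copy variables is decidable in polynomial space. This remains true in the presence of comparisons, unions and keys.*

### 5.2 Limits of the bound

Our queries have no negation in the scope of a quantifier, and our inclusion dependencies are acyclic. Both restrictions matter.

**Proposition 5.3.**

1. *If negated relational atoms are allowed in the scope of $\exists$, then a smallest counterexample can have exponentially many facts.*
2. *If conditions may be arbitrary first-order formulas, then there is no computable bound on the size of a smallest counterexample.*
3. *If functional dependencies are combined with cyclic inclusion dependencies, then there is no computable bound either.*

*Proof.* In each case we compare a query with the query that always returns 0.

For (1), take the query with no counted variables and the condition

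$$\neg\exists z_1\dots\exists z_k\Big(\bigwedge_j(z_j=0\vee z_j=1)\wedge\neg R(z_1,\dots,z_k)\Big).$$

It has length $O(k)$, and it is nonzero only on databases with at least $2^k$ facts.

For (2), a computable bound would decide finite satisfiability of first-order sentences by exhaustive search. This contradicts Trakhtenbrot's theorem [15].

For (3), the violations of a functional or inclusion dependency can be counted by a query of Definition 2.1. A computable bound would thus decide finite implication for functional and inclusion dependencies, which is undecidable [12]. ∎

## 6 Conclusion

We have determined, up to a constant factor, how many facts are needed to separate two queries that mix set and bag semantics. A bounded checker that searches up to this size is complete for our language. The bound also yields decidability of combined-semantics equivalence for all conjunctive queries, and the exact complexity of equivalence for the larger language.

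Several questions remain. Our lower bounds use disjunction and a negated subquery, so single conjunctive queries may admit smaller counterexamples and an easier equivalence test. For small multiset width, the bound of [7] is already smaller than ours. We also do not know the optimal dependence on $\delta$, or whether some useful classes of cyclic foreign keys admit a polynomial bound.
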